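\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\up}{\big\uparrow}
\newcommand{\down}{\big\downarrow}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
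\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Irreducible characters of Sylow subgroups of $\fS_n$]{Irreducible characters of Sylow subgroups of symmetric groups with equal inductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $P_n$ be a Sylow $p$-subgroup of $\fS_n$. Giannelli, Law and Long proved that a linear character of $P_n$ is determined, up to conjugation by the normaliser, by its induction to $\fS_n$. We determine, for all $n$ and $p$, when two arbitrary irreducible characters of $P_n$ have the same induction. For odd $p$ this happens exactly when they are induced from $\fS_n$--conjugate characters of subgroups of $P_n$. For $p=2$ the same criterion is valid if and only if $n<128$, and one further identity accounts for all the remaining coincidences. We also obtain results for alternating groups.
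\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and let $N=N_G(P)$. How much of a character of $P$ can be recovered from the character of $G$ that it induces? Navarro \cite[Theorem C]{N} proved that if $G$ is $p$-solvable, then linear characters of $P$ with equal inductions are $N$--conjugate. Giannelli, Law and Long \cite{GLL} proved the same for the symmetric group $\fS_n$ and its Sylow subgroup $P_n$. For $p\ge5$, Giannelli and Law have since extended their study of the constituents of $\theta\up^{\fS_n}$ from linear characters $\theta$ \cite{GL1} to all $\theta\in\Irr(P_n)$ \cite{GL2}.

In this article we remove the hypothesis of linearity from the theorem of \cite{GLL}, at every prime. Conjugacy under $N$ is too restrictive for non-linear characters (see Corollary~\ref{cor:C}), and we replace it by the following relation. Two characters $\alpha$ and $\beta$ of $P$ are \emph{linked in $G$} if there are $Q\le P$, a character $\mu$ of $Q$ and $g\in G$ such that
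\[ Q^g\le P,\qquad \alpha=\mu\up_Q^P\qquad\text{and}\qquad\beta=\mu^g\up_{Q^g}^P. \]
Linked characters have the same degree and the same induction to $G$. If $\alpha$ is linear then $Q=P$, so linear characters are linked exactly when they are $N$--conjugate. Our main result therefore contains that of \cite{GLL}.

\begin{theoremA}\label{thm:A}
Let $n\in\mathbb N$, let $p$ be a prime, let $P_n\in\Syl_p(\fS_n)$ and let $\theta,\eta\in\Irr(P_n)$.
\begin{itemize}
\item[(i)] Suppose that $p$ is odd, or that $p=2$ and $n<128$. Then $\theta\up^{\fS_n}=\eta\up^{\fS_n}$ if and only if $\theta$ and $\eta$ are linked in $\fS_n$.
\item[(ii)] For all $n$ and $p$, we have $\theta\up^{\fS_n}=\eta\up^{\fS_n}$ if and only if there is a sequence $\theta=\alpha_0,\alpha_1,\dotsc,\alpha_r=\eta$ of possibly reducible characters of $P_n$ in which consecutive terms are linked in $\fS_n$.
\item[(iii)] For $p=2$ and every $n\ge128$, there are two irreducible characters of $P_n$ which have equal inductions to $\fS_n$ but are not linked in $\fS_n$.
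\end{itemize}
\end{theoremA}

Behind Theorem~\ref{thm:A} is an explicit complete invariant. The irreducible characters of $P_n$ are indexed by collections of labelled $p$-ary trees \cite{OOR,GL2}. By forgetting part of this information we attach to each $\theta\in\Irr(P_n)$ a rooted forest $\cF(\theta)$ with a sign on each internal vertex. When $p=2$, a single rewriting rule brings a forest $F$ to a reduced form $\rho(F)$. See Definitions~\ref{def:F} and~\ref{def:rho}.

\begin{theoremA}\label{thm:B}
Let $\theta,\eta\in\Irr(P_n)$. If $p$ is odd, then $\theta\up^{\fS_n}=\eta\up^{\fS_n}$ if and only if $\cF(\theta)=\cF(\eta)$. If $p=2$, then $\theta\up^{\fS_n}=\eta\up^{\fS_n}$ if and only if $\rho(\cF(\theta))=\rho(\cF(\eta))$.
\end{theoremA}

In particular, we can say when the theorem of \cite{GLL} extends to $\Irr(P_n)$ without any change in its conclusion.

\begin{corollaryA}\label{cor:C}
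The fibres of the map $\theta\mapsto\theta\up^{\fS_n}$ on $\Irr(P_n)$ are the orbits of $N_{\fS_n}(P_n)$ if and only if either $p$ is odd and $n<p^2$, or $p=2$ and $n<12$.
\end{corollaryA}

Our last result concerns the alternating groups $\fA_n$. It decides, for all $n$ and $p$, whether the analogue of Navarro's theorem holds. For $p=2$ we do not treat the non-linear characters here.

\begin{theoremA}\label{thm:D}
Let $Q_n\in\Syl_p(\fA_n)$.
\begin{itemize}
\item[(i)] If $p$ is odd, then two irreducible characters of $Q_n$ have equal inductions to $\fA_n$ if and only if they are linked in $\fA_n$.
\item[(ii)] If $p=2$, then $Q_n$ has two linear characters which have equal inductions to $\fA_n$ but are not $N_{\fA_n}(Q_n)$--conjugate if and only if $n\in\{6,7\}$ or $n\in\{2^k,2^k+1\}$ for some $k\ge3$.
\end{itemize}
\end{theoremA}

The proof in \cite{GLL} evaluates induced characters on selected conjugacy classes. We instead collect all the values into a cycle index, that is, a Frobenius characteristic, and factorise it. The rules for computing cycle indices go back to P\'olya \cite{Polya}, and plethysm has been applied to Sylow branching coefficients in \cite{LO}. Recovering a rooted tree from the factorisation of a recursively defined polynomial is a familiar strategy (see \cite{Bur}, for example), and a uniqueness theorem for plethysms of two Schur functions is proved in \cite{BP}. Our difficulty is that the polynomial attached to a tree can be reducible. We deal with this by a coprimality theorem, Proposition~\ref{prop:coprime}. Its proof uses ramification at infinity on a curve with separated variables, in the spirit of Fried and MacRae \cite{FM1,FM2}. The theorem of \cite{GLL} is not used.

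\subsection{Structure of the article}
Section~\ref{sec:forests} introduces cycle indices and forests. In Section~\ref{sec:reduction} we state Theorem~\ref{thm:key}, that a reduced forest is determined by its cycle index, and deduce from it Theorem~\ref{thm:A}(i) and (ii), Theorem~\ref{thm:B} and Corollary~\ref{cor:C}. Theorem~\ref{thm:key} is proved in Section~\ref{sec:key}. Section~\ref{sec:unlinked} contains the proof of Theorem~\ref{thm:A}(iii), and Section~\ref{sec:alt} that of Theorem~\ref{thm:D}.

\section{Wreath products, cycle indices and forests}\label{sec:forests}

Fix a prime $p$. We use Clifford theory as in \cite[Chapter 6]{I}, and refer to \cite[Chapter 4]{JK} for wreath products.

\subsection{Wreath products}
A \emph{pair of size $m$} is a pair $(H,\mu)$, where $H$ is a $p$-group of permutations of a set with $m\ge0$ elements and $\mu$ is a character of $H$. An \emph{isomorphism} of pairs is a bijection of the underlying sets which carries one pair to the other. The product $(H\times H',\mu\times\mu')$ of two pairs acts on the disjoint union of their sets.

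Let $m\ge1$, let $L\le\fS_r$ and let $\psi$ be a character of $L$. If the module $V$ affords $\mu$, then $H\wr L$ acts on $V^{\otimes r}$. We write $\cX(\mu;\psi)$ for the character of this module multiplied by the inflation of $\psi$. Its value at $(h_1,\dotsc,h_r;\sigma)$ is $\psi(\sigma)\prod_h\mu(h)$, where $h$ runs over the cycle products, one for each cycle of $\sigma$ \cite[4.3.9]{JK}. For $H\le K$ and $L\le M\le\fS_r$ we have
\begin{equation}\label{eq:ind}
\cX(\mu;\psi)\up_{H\wr L}^{K\wr L}=\cX(\mu\up^K;\psi),\qquad
\cX(\mu;\psi)\up_{H\wr L}^{H\wr M}=\cX(\mu;\psi\up^M).
\end{equation}
The first identity holds because $(V\up^K)^{\otimes r}$ is the direct sum of the $|K:H|^r$ translates of $V^{\otimes r}$. The second holds because the action on $V^{\otimes r}$ extends to $H\wr M$.

Let $C_p\le\fS_p$ be cyclic of order $p$. We put
\[ (H,\mu)^+=(H\wr C_p,\cX(\mu;\triv)),\qquad (H,\mu)^-=(H\wr C_p,\cX(\mu;\psi)), \]
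where $\triv\ne\psi\in\Irr(C_p)$. The isomorphism class of the second pair does not depend on $\psi$, since all choices are conjugate under $N_{\fS_p}(C_p)$.

Let $\sim$ be the equivalence relation on pairs generated by isomorphism and by $(H,\mu)\sim(K,\mu\up^K)$, for $p$-groups $H\le K$ acting on the same set. It is compatible with products and, by \eqref{eq:ind}, with the operations $(H,\mu)\mapsto(H,\mu)^\pm$.

\subsection{Cycle indices}
Let $\Lambda=\CC[x_0,x_1,\dotsc]$, graded by $\deg x_i=p^i$. Let $\delta$ be the $\CC$-algebra endomorphism given by $\delta(x_i)=x_{i+1}$, extended to rational functions. The \emph{cycle index} of a pair $(H,\mu)$ of size $m$ is
\[ Z(\mu)=\frac1{|H|}\sum_{h\in H}\mu(h)\prod_{i\ge0}x_i^{c_i(h)}, \]
where $c_i(h)$ is the number of cycles of $h$ of length $p^i$. It is homogeneous of degree $m$, and the coefficient of $x_0^m$ is $\mu(1)/|H|$. By the formula for an induced character, two pairs of size $m$ induce the same character of $\fS_m$ if and only if their cycle indices are equal. In particular, $Z$ is constant on $\sim$-classes. Clearly $Z(\mu\times\mu')=Z(\mu)Z(\mu')$.

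\begin{lemma}\label{lem:polya}
Put $\eps_+=p-1$ and $\eps_-=-1$. If $(H,\mu)$ has cycle index $f$, then $(H,\mu)^\pm$ has cycle index $\frac1p\big(f^p+\eps_\pm\delta(f)\big)$.
\end{lemma}

\begin{proof}
The base group contributes $f^p/p$. Fix $1\ne\sigma\in C_p$. Each $h\in H$ is the cycle product of $|H|^{p-1}$ elements $(h_1,\dotsc,h_p;\sigma)$. On these $\cX(\mu;\psi)$ takes the value $\psi(\sigma)\mu(h)$, and their cycle lengths are those of $h$ multiplied by $p$. So $\sigma$ contributes $\psi(\sigma)\delta(f)/p$, and we sum over $\sigma\neq1$.
\end{proof}

\subsection{Forests}
We define trees and forests recursively, together with their sizes. A \emph{forest} is a finite multiset of trees. We write it as a commutative product, and its size is the sum of the sizes of its factors. A \emph{tree} is one of the following:
\begin{itemize}
\item a black leaf $\bullet$, of size $1$;
\item a white leaf $\circ$, of size $0$, which is allowed only when $p=2$;
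\item $[F]_+$ or $[F]_-$, of size $p|F|$, where $F$ is a forest of size $|F|>0$.
\end{itemize}
We picture $[F]_\pm$ as a new root, labelled $\pm$, whose children are the roots of $F$. Leaves have \emph{height} $0$, the height of a forest is the largest height of a factor, and $[F]_\pm$ has height one more than $F$. A tree \emph{occurs in} $F$ if it is the full subtree at some vertex of $F$.

The \emph{standard pair} $\cS(F)$ is defined up to isomorphism as follows. We let $\cS(\bullet)$ be the trivial group on one point with the character $\triv$, and $\cS(\circ)$ the trivial group on the empty set with the character $2\cdot\triv$. We then put $\cS(FF')=\cS(F)\times\cS(F')$ and $\cS([F]_\pm)=\cS(F)^\pm$. Write $Z(F)$ for the cycle index of $\cS(F)$. Then $Z$ is multiplicative, and
\begin{equation}\label{eq:Z}
Z(\bullet)=x_0,\qquad Z(\circ)=2,\qquad Z([F]_\pm)=\tfrac1p\big(Z(F)^p+\eps_\pm\delta(Z(F))\big).
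\end{equation}
Note that the coefficient of $x_0^{|F|}$ in $Z(F)$ is $p^j$ for some $j\in\mathbb Z$.

Recall that $P_{p^k}=P_{p^{k-1}}\wr C_p$. Each of its irreducible characters is either $\cX(\alpha;\psi)$, for unique $\alpha\in\Irr(P_{p^{k-1}})$ and $\psi\in\Irr(C_p)$, or is induced from a character $\alpha_1\times\cdots\times\alpha_p$ of the base group. In the second case the $\alpha_i$ are irreducible, not all equal, and unique up to cyclic permutation. If $n=\sum_ka_kp^k$ with $0\le a_k<p$, then $P_n=\prod_k(P_{p^k})^{\times a_k}$.

\begin{definition}\label{def:F}
The forest $\cF(\theta)$ of $\theta\in\Irr(P_{p^k})$ is $\bullet$ if $k=0$, and otherwise is given by
\[ \cF(\cX(\alpha;\psi))=\begin{cases}[\cF(\alpha)]_+&\text{if }\psi=\triv,\\ [\cF(\alpha)]_-&\text{if }\psi\ne\triv,\end{cases}\qquad
\cF\big((\alpha_1\times\cdots\times\alpha_p)\up^{P_{p^k}}\big)=\prod_{i=1}^p\cF(\alpha_i). \]
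For general $n$, write $\theta=\theta_1\times\cdots\times\theta_s$ with one factor for each orbit of $P_n$, and put $\cF(\theta)=\prod_i\cF(\theta_i)$. This forest has size $n$ and no white leaves.
\end{definition}

\begin{lemma}\label{lem:source}
Every $\theta\in\Irr(P_n)$ is induced from a pair $(H,\lambda)\cong\cS(\cF(\theta))$ with $H\le P_n$. Consequently $Z(\theta)=Z(\cF(\theta))$, and irreducible characters with the same forest are linked in $\fS_n$.
\end{lemma}

\begin{proof}
The first assertion follows by induction along Definition~\ref{def:F}, from the first identity in \eqref{eq:ind} and the transitivity of induction. The others follow from it.
\end{proof}

\begin{definition}\label{def:rho}
If $p$ is odd, we call every forest \emph{reduced} and put $\rho(F)=F$. If $p=2$, a forest is \emph{reduced} if no tree of the form $[V^2]_-$ occurs in it. We obtain a reduced forest $\rho(F)$ from $F$ by applying the rule
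\begin{equation}\label{eq:rule}
[V^2]_-\ \longrightarrow\ \circ\,[V]_+[V]_-
\end{equation}
as often as possible, working from the leaves to the roots. Explicitly, $\rho$ is multiplicative, fixes the two leaves, and satisfies
\[ \rho([F]_+)=[\rho(F)]_+,\qquad \rho([F]_-)=\circ^j\,[W]_-\prod_{i=0}^{j-1}[W^{2^i}]_+, \]
where $\rho(F)=W^{2^j}$ and $W$ is not the square of a forest.
\end{definition}

\begin{lemma}\label{lem:rho}
For every forest $F$ we have $\cS(F)\sim\cS(\rho(F))$, and so $Z(F)=Z(\rho(F))$.
\end{lemma}

\begin{proof}
We may assume that $p=2$, and it suffices to compare the two sides of \eqref{eq:rule}. Let $\cS(V)=(H,\lambda)$, and let $D=\langle(1,2),(1,3)(2,4)\rangle$ be dihedral of order $8$. Let $\zeta$ be the non-trivial linear character of $C=\langle(1,2)(3,4)\rangle$, and let $\nu$ be the character $\triv\times\sgn$ of $E=\langle(1,2),(3,4)\rangle$. The standard pairs of the two sides are isomorphic to $(H\wr C,\cX(\lambda;\zeta))$ and $(H\wr E,\cX(\lambda;2\nu))$. Both $\zeta\up^D$ and $2\nu\up^D$ are twice the irreducible character of $D$ of degree $2$. By \eqref{eq:ind}, the two pairs induce the same character of $H\wr D$.
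\end{proof}

\begin{example}\label{ex:128}
Let $p=2$. For distinct $\alpha,\beta\in\Irr(P_{2^k})$, write
\[ \alpha*\beta=(\alpha\times\beta)\up^{P_{2^{k+1}}},\qquad\alpha^+=\cX(\alpha;\triv),\qquad\alpha^-=\cX(\alpha;\sgn). \]
Let $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ be the linear characters of $P_4$, whose forests are the four trees $[[\bullet]_\pm]_\pm$. The remaining irreducible character $\mathsf e$ has degree $2$ and forest $[\bullet]_+[\bullet]_-$. Consider the following four distinct irreducible characters of $P_{16}$:
\begin{align*}
\alpha_1&=(\mathsf a*\mathsf b)*(\mathsf c*\mathsf d),&\alpha_2&=(\mathsf a*\mathsf c)*(\mathsf b*\mathsf d),\\
\beta_1&=(\mathsf a*\mathsf b)*(\mathsf c*\mathsf e),&\beta_2&=(\mathsf a*\mathsf c)*(\mathsf b*\mathsf e).
\end{align*}
Then $\alpha_1$ and $\alpha_2$ have the same forest $U$, while $\beta_1$ and $\beta_2$ have the same forest $V\ne U$. The irreducible characters
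\[ \theta_0=(\alpha_1*\alpha_2)^-*(\beta_1^+*\beta_2^-),\qquad \eta_0=(\beta_1*\beta_2)^-*(\alpha_1^+*\alpha_2^-) \]
of $P_{128}$ have the distinct forests $[U^2]_-[V]_+[V]_-$ and $[V^2]_-[U]_+[U]_-$. Both forests reduce to $\circ\,[U]_+[U]_-[V]_+[V]_-$, so $\theta_0\up^{\fS_{128}}=\eta_0\up^{\fS_{128}}$.\hfill$\lozenge$
\end{example}

\section{Reduction to a statement about forests}\label{sec:reduction}

The following theorem is proved in Section~\ref{sec:key}. In this section we assume it.

\begin{theorem}\label{thm:key}
If $F$ and $F'$ are reduced forests and $Z(F)=Z(F')$, then $F=F'$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The inductions are equal if and only if $Z(\theta)=Z(\eta)$. By Lemmas~\ref{lem:source} and~\ref{lem:rho} we have $Z(\theta)=Z(\rho(\cF(\theta)))$, and likewise for $\eta$. Now apply Theorem~\ref{thm:key}.
\end{proof}

Next we show that Example~\ref{ex:128} is as small as possible.

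\begin{lemma}\label{lem:small}
Let $p=2$.
\begin{itemize}
\item[(i)] If $k\le3$, the forests of the irreducible characters of $P_{2^k}$ are distinct, and none has a repeated factor.
\item[(ii)] If $k\le4$ and $\alpha\in\Irr(P_{2^k})$, then $\cF(\alpha)$ is not a square.
\item[(iii)] If $n<128$ and $\theta,\eta\in\Irr(P_n)$ satisfy $\rho(\cF(\theta))=\rho(\cF(\eta))$, then $\cF(\theta)=\cF(\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear for $k\le2$, and no two of the five forests for $k=2$ have a common factor. The forests for $k=3$ are ten distinct trees and the ten products of two of these five forests. This proves (i). A forest for $k=4$ is either a tree or a product of two distinct forests without repeated factors, which proves (ii).

If $[F]_-$ occurs in $\cF(\theta)$, then $F$ is the forest of an irreducible character of some $P_{2^k}$. If $F$ is also a square, then $[F]_-$ has size at least $64$ by (ii). Hence for $n<128$, either $\cF(\theta)$ is reduced, or
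\[ \cF(\theta)=[W^{2^j}]_-\,R,\qquad j\ge1,\quad 2^{j+1}|W|=64,\quad |R|<64, \]
where $W$ and $R$ are reduced and $W$ is not a square. The forest $\rho(\cF(\theta))$ has no white leaves in the first case, and $j$ of them in the second. So in (iii) we may assume that $\cF(\theta)$ is as displayed, and that $\cF(\eta)=[(W')^{2^j}]_-R'$ has the same form. If $W\ne W'$, then the distinct trees $[W]_-$ and $[W^{2^i}]_+$, for $0\le i<j$, must all be factors of $R'$. Their total size is $64$, so this is impossible. Thus $W=W'$, and then $R=R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i) and (ii)]
Linked characters have equal inductions. Conversely, suppose that $\theta\up^{\fS_n}=\eta\up^{\fS_n}$. Under the hypotheses of (i), Theorem~\ref{thm:B} and Lemma~\ref{lem:small}(iii) give $\cF(\theta)=\cF(\eta)$. So $\theta$ and $\eta$ are linked by Lemma~\ref{lem:source}.

In general, Theorem~\ref{thm:B} and Lemmas~\ref{lem:source} and~\ref{lem:rho} give $(P_n,\theta)\sim(P_n,\eta)$. By a \emph{lift} of a pair $(H,\mu)$ of size $n$ we mean a character $\mu'\up^{P_n}$, where $(H',\mu')\cong(H,\mu)$ and $H'\le P_n$. Lifts exist by Sylow's theorem, and any two lifts of isomorphic pairs are linked. Moreover, a lift of $(K,\mu\up_H^K)$ is also a lift of $(H,\mu)$. Taking lifts along a chain of pairs from $(P_n,\theta)$ to $(P_n,\eta)$ therefore proves (ii).
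\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $p^k\le n<p^{k+1}$. We regard characters of $P_{p^k}$ as characters of $P_n=P_{p^k}\times P_{n-p^k}$ by inflation.

Let $p$ be odd. If $n<p^2$, then $P_n$ is abelian and Theorem~\ref{thm:A}(i) applies. Otherwise, choose $\triv\ne\phi\in\Lin(P_{p^{k-1}})$. Let $\theta$ and $\eta$ be the irreducible characters of $P_{p^k}$ induced from $\phi\times\phi\times\triv\times\cdots\times\triv$ and $\phi\times\bar\phi\times\triv\times\cdots\times\triv$. They have the same forest. However, $\det\eta$ is trivial, whereas $\det\theta$ restricts to $\phi^2\ne\triv$ on each factor of the base group. So no automorphism of $P_n$ maps $\theta$ to $\eta$.

Let $p=2$. Then $N_{\fS_n}(P_n)=P_n$ (see \cite{CF}), so we must decide when induction is injective on $\Irr(P_n)$. The forest of an irreducible character of $P_4$ or $P_8$ has equally many factors $[\bullet]_+$ and $[\bullet]_-$. Hence for $n<12$ the forest $\cF(\theta)$ determines the component of $\theta$ on the orbit of size $2$, if there is one. It then determines $\theta$ by Lemma~\ref{lem:small}(i), and injectivity follows from Theorem~\ref{thm:B} and Lemma~\ref{lem:small}(iii). For $12\le n<16$, the characters $(\mathsf a*\mathsf b)\times\mathsf c\times\triv$ and $(\mathsf a*\mathsf c)\times\mathsf b\times\triv$ have the same forest. For $n\ge16$, so do the characters obtained from $\alpha_1$ and $\alpha_2$ by applying $\alpha\mapsto\alpha^+$ exactly $k-4$ times.
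\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

Let $\mathcal M$ be the set of $f\in\Lambda$ which, as polynomials in $x_0$, have positive degree and leading coefficient in $\CC^\times$. It contains $Z(F)$ whenever $|F|>0$.

\begin{lemma}\label{lem:variables}
Let $f\in\mathcal M$ and $a\in\CC^\times$, and let $r$ be maximal such that $f$ involves $x_r$. Then every irreducible factor of $f^p-a\delta(f)$ involves both $x_0$ and $x_{r+1}$.
\end{lemma}

\begin{proof}
A factor which does not involve a given variable divides the leading coefficient with respect to that variable. For $x_0$ this coefficient is constant, so every irreducible factor involves $x_0$. For $x_{r+1}$ it is the leading coefficient of $-a\delta(f)$. This does not involve $x_0$, so no irreducible factor of $f^p-a\delta(f)$ divides it.
\end{proof}

\begin{proposition}\label{prop:coprime}
Let $f,g\in\mathcal M$ have degrees $d$ and $d'$ in $x_0$, and let $a,b\in\CC^\times$. If $f^p-a\delta(f)$ and $g^p-b\delta(g)$ have a common irreducible factor, then $f^{d'}/g^d$ is constant.
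\end{proposition}

\begin{proof}
Let $h$ be such a factor, and let $r$ be maximal such that $f$ or $g$ involves $x_r$. Put
\[ K=\CC(x_1,\dotsc,x_r),\qquad x=x_0,\qquad y=x_{r+1}. \]
Then $f,g\in K[x]$ and $\delta(f),\delta(g)\in K[y]$. Also, $\delta$ is an isomorphism from $K(x)=\CC(x_0,\dotsc,x_r)$ onto $K(y)=\CC(x_1,\dotsc,x_{r+1})$. By Lemma~\ref{lem:variables}, $h$ involves both $x$ and $y$, and by Gauss's lemma it is irreducible in $K[x,y]$. So both $K(x)$ and $K(y)$ embed in the field of fractions $L$ of $K[x,y]/(h)$. In $L$ we have
\begin{equation}\label{eq:inL}
f^p=a\delta(f),\qquad g^p=b\delta(g).
\end{equation}

Suppose that $f^{d'}/g^d$ is not constant. By unique factorisation we may write $f^{d'}/g^d=u^{p^j}$, where $j\ge0$ and $u\in K(x)$ is not a $p$th power in $K(x)$. By \eqref{eq:inL} we have $(u^p/\delta(u))^{p^j}\in\CC^\times$ in $L$, and therefore
\begin{equation}\label{eq:u}
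u^p=c\,\delta(u)\quad\text{in $L$, for some }c\in\CC^\times.
\end{equation}
Let $M=K(f^p,u^p)$. By \eqref{eq:inL} and \eqref{eq:u}, $M$ is contained in both $K(x)$ and $K(y)$.

We claim that $u\in M$. Consider the tower
\[ K(f^p)\subseteq M\subseteq M(u)\subseteq K(x), \]
and restrict the place $x=\infty$ of $K(x)$ to each of these fields. Since $f^p$ is a polynomial in $x$, the ramification index of this place over $K(f^p)$ is $pd=[K(x):K(f^p)]$. Thus every step of the tower is totally ramified at this place. On the other hand, $f^{d'}$ and $g^d$ have the same degree in $x$, so $u$ is a unit at this place. The residue field has characteristic zero, so the polynomial $X^p-u^p\in M[X]$ has separable reduction. Hence $M(u)/M$ is unramified at this place. It follows that $M(u)=M$, as claimed.

In particular $u\in K(y)$. By \eqref{eq:u}, $\delta(u)$ is a $p$th power in $K(y)$. Applying $\delta^{-1}$, we find that $u$ is a $p$th power in $K(x)$, a contradiction.
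\end{proof}

\begin{lemma}\label{lem:roots}
Consider the polynomials $X^m+\eps_+$ and $X^m+\eps_-$ for $m\ge1$, omitting $X^m+\eps_-$ when $p=2$ and $m$ is even. Every finite non-empty set of these polynomials has a member with a root that belongs to no other member.
\end{lemma}

\begin{proof}
Let $p$ be odd. The roots of $X^m+p-1$ have absolute value $(p-1)^{1/m}$, so they belong to no other polynomial in the list. If the set contains only polynomials $X^m-1$, take the largest $m$ and a primitive $m$th root of unity.

Let $p=2$. The largest multiplicative order of a root of $X^m+1$ is $2m$, and for $X^m-1$ it is $m$. As $m$ is odd in the second case, these numbers are all distinct. Take a root whose order is as large as possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We use induction on the larger of the heights of $F$ and $F'$. For a tree $T$, let $e(T)$ be its multiplicity as a factor of $F$ minus its multiplicity as a factor of $F'$. Then
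\begin{equation}\label{eq:relation}
\prod_TZ(T)^{e(T)}=1.
\end{equation}
It suffices to show that $e(T)=0$ whenever $T$ is not a leaf, since \eqref{eq:relation} then reads $x_0^{e(\bullet)}2^{e(\circ)}=1$. In particular, the theorem holds in height $0$.

Each factor of $F$ or $F'$ which is not a leaf can be written uniquely as $[U^m]_\pm$, where $m\ge1$ and $U$ is not a proper power of a forest. The forests $U$ which arise are reduced, and have smaller height. Put $D(U,t)=Z(U)^p-t\,\delta(Z(U))$. By \eqref{eq:Z},
\begin{equation}\label{eq:split}
p\,Z([U^m]_\pm)=\prod_{t\,:\,t^m+\eps_\pm=0}D(U,t).
\end{equation}

We claim that the polynomials $D(U,t)$ arising in this way are coprime for distinct pairs $(U,t)$. Suppose that $h$ is a common irreducible factor of $D(U,t)$ and $D(U',t')$. Put $f=Z(U)$, $g=Z(U')$, $d=|U|$ and $d'=|U'|$. Proposition~\ref{prop:coprime} gives $f^{d'}=cg^d$ for a constant $c$, and comparing leading coefficients shows that $c$ is an integer power of $p$. Modulo $h$ we have
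\[ t^{d'}\delta(f)^{d'}\equiv f^{pd'}=c^pg^{pd}\equiv c^p(t')^d\delta(g)^d=c^{p-1}(t')^d\delta(f)^{d'}. \]
By Lemma~\ref{lem:variables}, $h$ involves $x_0$ and so does not divide $\delta(f)$. Hence $t^{d'}=c^{p-1}(t')^d$. But $|t|$ and $|t'|$ are rational powers of $p-1$, which is coprime to $p$. Therefore $c=1$, that is, $Z(U^{d'})=Z((U')^d)$. By the inductive hypothesis $U^{d'}=(U')^d$. As neither $U$ nor $U'$ is a proper power, $U=U'$. Finally $h$ divides $(t-t')\delta(f)$, so $t=t'$. This proves the claim.

The polynomials $D(U,t)$ are non-constant, and are coprime to $x_0$ by Lemma~\ref{lem:variables}. So when we substitute \eqref{eq:split} into \eqref{eq:relation}, each $D(U,t)$ must have total exponent zero. This exponent is the order at $X=t$ of the rational function
\[ \prod_{m\ge1}(X^m+\eps_+)^{e([U^m]_+)}(X^m+\eps_-)^{e([U^m]_-)}, \]
which therefore has no zeros or poles in $\CC$. If $p=2$ and $m$ is even then $e([U^m]_-)=0$, because $F$ and $F'$ are reduced. Lemma~\ref{lem:roots} now shows that all the exponents $e([U^m]_\pm)$ vanish.
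\end{proof}

\section{Unlinked characters at the prime $2$}\label{sec:unlinked}

In this section $p=2$. The characters $\theta_0$ and $\eta_0$ of Example~\ref{ex:128} have different forests. This does not yet show that they are not linked, because a character can be induced from many pairs besides its standard pair. We rule out all of them by an operation on pairs which preserves linkage.

Say that two pairs are \emph{linked} if they are isomorphic to pairs $(A,\theta)$ and $(A',\eta)$ on the same set, where $\theta$ and $\eta$ are induced from a common character of $A\cap A'$. For characters of $P_n$ this agrees with being linked in $\fS_n$.

Take a finite collection of rooted trees in which every vertex has no children or two children, and colour the leaves arbitrarily. The automorphisms which fix every root and preserve the colours form a permutation group on the leaves. We call such a group \emph{binary}. For example, $P_n$ is binary. The transpositions in a binary group are those which interchange sibling leaves of the same colour, so they are pairwise disjoint.

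\begin{lemma}\label{lem:central}
Let $A$ be binary, let $Q\le A$, and let $\mu$ be a character of $Q$ with $\mu\up^A$ irreducible. Let $z$ be a central involution of $Q$ whose support $O$ is an orbit of $Q$. Then one of the following holds.
\begin{itemize}
\item[(i)] Every $2$-cycle of $z$ belongs to $A$.
\item[(ii)] The set $O$ is a disjoint union of sets $\Delta$ of size $4$ such that $A\cap\Sym(\Delta)$ is dihedral of order $8$, and $z$ interchanges the two transpositions $t,t'$ of this group. Moreover, if $tt'\in Q$ then $\mu(tt')=-\mu(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of vertices which are fixed by $z$ and whose children are interchanged by $z$. The sets of leaves below these vertices partition $O$. The group $Q$ permutes $\mathcal V$ and is transitive on $O$. Hence the points of $O$ all have the same colour, and the subtrees at the vertices in $\mathcal V$ are complete, of a common height $j\ge1$. So $A$ contains the full automorphism group of each of these subtrees. If $j=1$ then (i) holds.

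Let $j\ge2$, and let $E$ be generated by the transpositions of $A$ with support in $O$. For each such transposition $t$ we have $t^z\ne t$. We view a linear character of $E$ as an assignment of signs to these transpositions. Since $\mu\up^{QE}$ is irreducible, the constituents of
\[ (\mu\up^{QE})\down_E=(\mu\down_{Q\cap E})\up^E \]
form a single $Q$-orbit $\mathcal Y$. The character which is $-1$ exactly on $t$ and $t^z$ is trivial on $\mathbf C_E(z)$, and hence on $Q\cap E$. So $\mathcal Y$ is closed under changing the signs of $t$ and $t^z$ simultaneously. All members of $\mathcal Y$ have the same number of minus signs, so each gives opposite signs to $t$ and $t^z$, for every $t$. It follows that $\mathcal Y$ consists of all assignments with this property.

If $j\ge3$, then some member of $\mathcal Y$ is constant below each child of each vertex in $\mathcal V$, and some other member is not. These cannot be $Q$-conjugate. So $j=2$, which gives the sets $\Delta$. The last assertion holds because every constituent of $\mu\down_{Q\cap E}$ is the restriction of a member of $\mathcal Y$.
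\end{proof}

\begin{definition}\label{def:contraction}
Let $A$ be binary and $\theta\in\Irr(A)$. Let $E\trianglelefteq A$ be generated by all the transpositions in $A$, let $\chi\in\Irr(E)$ lie under $\theta$, and let $A_\chi$ be its stabiliser. For $g\in A_\chi$, let $\hat\chi(g)$ be the sign of $g$ on the union of the supports of the transpositions $t$ with $\chi(t)=-1$. Then $\hat\chi$ extends $\chi$. So the Clifford correspondent of $\theta$ over $\chi$ is $\hat\chi\theta_1$ for a unique $\theta_1\in\Irr(A_\chi/E)$. The \emph{contraction} of $(A,\theta)$ is the pair $(A_\chi/E,\theta_1)$, acting on the set of orbits of $E$.
\end{definition}

Up to isomorphism, the contraction does not depend on $\chi$. The group $A_\chi/E$ is again binary. To see this, delete the two leaves moved by each transposition $t$, and give their parent a new colour which records their colour and $\chi(t)$.

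\begin{proposition}\label{prop:contract}
Let $A$ and $A'$ be binary, $\theta\in\Irr(A)$ and $\eta\in\Irr(A')$. If $(A,\theta)$ and $(A',\eta)$ are linked, then so are their contractions.
\end{proposition}

\begin{proof}
We may assume that $\theta$ and $\eta$ are induced from a character $\mu$ of $Q=A\cap A'$. We first arrange that $A$ and $A'$ contain the same transpositions.

Suppose that a transposition $t\in A$ moves a point of a $Q$-orbit $O$. The product $z_O$ of the distinct $Q$-conjugates of $t$ centralises $Q$. Since $\mu\up^A$ is irreducible, Mackey's criterion gives $\mathbf C_A(Q)\le Q$, so $z_O$ is a central involution of $Q$. Its support is therefore $O$, and its $2$-cycles are all the transpositions of $A$ which move a point of $O$. Define $z'_O$ in the same way from $A'$. Lemma~\ref{lem:central}, applied to $A'$ and $z_O$, shows that $z'_O$ is defined whenever $z_O$ is. The converse holds by symmetry.

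Suppose that $z_O\ne z'_O$. Then Lemma~\ref{lem:central}(ii) holds both for $A'$ and $z_O$ and for $A$ and $z'_O$. In both cases the sets $\Delta$ are the orbits of $\langle z_O,z'_O\rangle$ on $O$. The normal Klein four-subgroup of $\Sym(\Delta)$ thus lies in both $A$ and $A'$, and so in $Q$. Two of its involutions are the restrictions $s_\Delta$ and $s'_\Delta$ of $z_O$ and $z'_O$ to $\Delta$. By the lemma $\mu(s_\Delta)=\mu(s'_\Delta)=-\mu(1)$, so the third involution $r_\Delta=s_\Delta s'_\Delta$ lies in $\ker\mu$.

Choose one $2$-cycle of $r_\Delta$ for each such $\Delta$ in each such orbit $O$, and let $\tau$ be the product of these. Conjugation by $\tau$ interchanges $s_\Delta$ and $s'_\Delta$, so $A$ and $(A')^\tau$ contain the same transpositions. The group $Q$ permutes the elements $r_\Delta$. So for each $q\in Q$, the commutator $[\tau,q]$ is a product of some of them, and lies in $\ker\mu$. Hence $\tau$ normalises $Q$ and fixes $\mu$. We replace $(A',\eta)$ by its conjugate under $\tau$, and $\mu$ by its induction to the new intersection, which we again call $Q$.

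The group $E$ of Definition~\ref{def:contraction} is now the same for $A$ and $A'$, and $E\trianglelefteq Q$. Choose $\chi\in\Irr(E)$ under $\mu$, and write the Clifford correspondent of $\mu$ as $\hat\chi\mu_1$. Its inductions to $A_\chi$ and $A'_\chi$ are the Clifford correspondents of $\theta$ and $\eta$. Thus the character $\mu_1$ of $Q_\chi/E$ induces to both contractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
Let $2^k\le n<2^{k+1}$ with $k\ge7$. Apply $\alpha\mapsto\alpha^+$ exactly $k-7$ times to the characters $\theta_0$ and $\eta_0$ of Example~\ref{ex:128}, and inflate the results to $P_n$. The characters $\theta$ and $\eta$ so obtained have equal inductions to $\fS_n$, by Lemma~\ref{lem:polya}. We contract each of them twice.

Call the set of four leaves below a vertex of height $2$ a \emph{block}. Let $B\trianglelefteq P_n$ be the product of the copies of $P_4$ on the blocks, together with the copy of $P_2$ on the orbit of size $2$ if there is one. Let $\Xi\in\Irr(B)$ lie under $\theta$. It assigns one of the characters $\mathsf a,\dotsc,\mathsf e$ to each block.

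For the first contraction choose $\chi$ under $\Xi$. The two transpositions in a block receive opposite signs if the block carries $\mathsf e$, and equal signs otherwise. Let $E_2\le P_n$ be the preimage of the group generated by the transpositions of the first contraction. It is obtained from $B$ by replacing $P_4$ by $P_2\times P_2$ on each block which carries $\mathsf e$. We have $\Xi=\xi\up^B$ for a linear character $\xi$ of $E_2$ extending $\chi$, and we use $\xi\hat\chi^{-1}$ to form the second contraction.

The resulting group is $S/E_2$, where $S$ is the stabiliser of $\xi$ in $(P_n)_\chi$. The degree of the resulting character is $\langle\theta\down_{E_2},\xi\rangle=\langle\theta\down_B,\Xi\rangle$. Let $I$ be the stabiliser of $\Xi$ in $P_n$. Then $S\cap B=E_2$. Also $SB=I$, since any element of $I$ can be corrected inside the blocks carrying $\mathsf e$ so that it fixes $\chi$, and it then fixes $\xi$. So the group of the second contraction is $I/B$ acting on the blocks, with every block that carries $\mathsf e$ counted twice, and possibly with some further fixed points. The same description applies to $\eta$.

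For $\theta_0$ and $\eta_0$ respectively, we may take $\Xi$ to be given by the words
\[ (\mathsf{abcd\,acbd})^2(\mathsf{abce})^2(\mathsf{acbe})^2\qquad\text{and}\qquad(\mathsf{abce\,acbe})^2(\mathsf{abcd})^2(\mathsf{acbd})^2. \]
At each symbol $*$ in the construction of these characters, the two halves of the corresponding subword are not conjugate under a tree automorphism. At each superscript $\pm$ they are equal. It follows inductively that $\Xi$ has multiplicity one, and that $I/B$ is generated by three involutions with disjoint supports, one for each square displayed above. In the second contraction, these supports have sizes $16,10,10$ for $\theta_0$, and $20,8,8$ for $\eta_0$. Call the two permutation groups $C$ and $C'$.

For $\theta$ and $\eta$, we repeat these words $2^{k-7}$ times and take $\Xi$ to be trivial on the other orbits. The multiplicities are still one, so both second contractions have linear characters. Apart from fixed points, their groups are
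\[ (C\wr P_{2^{k-7}})\times P_m\qquad\text{and}\qquad(C'\wr P_{2^{k-7}})\times P_m,\qquad\text{where } m=\lfloor(n-2^k)/4\rfloor. \]
Suppose that $\theta$ and $\eta$ are linked. Then so are their second contractions, by Proposition~\ref{prop:contract}. A linear character is not induced from a proper subgroup, so these two groups are permutation isomorphic. Now consider the supports of non-identity elements which are minimal under inclusion. In the first group one of them has size $10$, while in the second each has size $2$, $8$ or $20$. This is a contradiction.
\end{proof}

\section{Alternating groups}\label{sec:alt}

\subsection{Odd primes}
Here we may take $Q_n=P_n$.

\begin{proof}[Proof of Theorem~\ref{thm:D}(i)]
Suppose that $\theta,\eta\in\Irr(P_n)$ have equal inductions to $\fA_n$ but are not linked in $\fA_n$. By Theorem~\ref{thm:B} they have the same forest $F$. By Lemma~\ref{lem:source}, they are induced from $(H,\lambda)\cong\cS(F)$ and $(H^g,\lambda^g)$ for some $g\in\fS_n$. Our assumption implies that $g$ is odd, and that every automorphism of the pair $(H,\lambda)$ is an even permutation.

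An odd automorphism of $\cS(V)$ gives an odd automorphism of $\cS(VV')$. Acting diagonally, it also gives one of $\cS([V]_\pm)$, as $p$ is odd. All trees occurring in $F$ have odd size. For such a tree $T$, interchanging the two factors is an odd automorphism of $\cS(T^2)$. If $T=[V]_+$, then a $(p-1)$-cycle in $N_{\fS_p}(C_p)$ gives an odd automorphism of $\cS(T)$. Hence $F$ has no label $+$, and no two roots or siblings in $F$ carry equal subtrees.

By induction along Definition~\ref{def:F}, the component of $\theta$ on each orbit of $P_n$ is therefore linear, and its forest is a path with all labels $-$. Moreover, the orbits have distinct sizes $p^{k_1},\dotsc,p^{k_s}$. In particular $H=P_n$ and $\eta=\theta^g$, so $\theta\up^{\fA_n}$ is invariant under $\fS_n$. We show that this is false.

Identify $C_p$ with $\FF_p$, and define a surjective homomorphism $\pi\colon P_{p^k}\to\FF_p^k$ recursively by $\pi(h_1,\dotsc,h_p;\sigma)=(\sum_i\pi(h_i),\sigma)$. Taking the product over the orbits gives $\pi=(\pi_1,\dotsc,\pi_d)\colon P_n\to\FF_p^d$, where $d=\sum_ik_i$. Then $\theta(h)=\prod_i\psi_i(\pi_i(h))$ for non-trivial additive characters $\psi_i$ of $\FF_p$.

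Let $Y$ be the set of elements of $P_n$ with cycle lengths $p^{k_1},\dotsc,p^{k_s}$. An element $(h_1,\dotsc,h_p;\sigma)$ is a full cycle if and only if $\sigma$ is non-trivial and its cycle product is a full cycle. Hence $Y=\pi^{-1}((\FF_p^\times)^d)$. The centraliser in $\fS_n$ of an element of $Y$ has odd order $p^d$. So its $\fS_n$-class splits into two $\fA_n$-classes, and each fibre of $\pi$ in $Y$ is a single $P_n$-class.

Identify each orbit with $\FF_p^{k_j}$ in the usual way. Multiplying one coordinate of one orbit by $c\in\FF_p^\times$ is a permutation whose sign is the Legendre symbol $(\frac cp)$. It normalises $P_n$, multiplies the corresponding $\pi_i$ by $c^{\pm1}$, and fixes the other $\pi_j$. Therefore the $\fA_n$-class of $h\in Y$ is detected by $\prod_i\big(\frac{\pi_i(h)}p\big)$. The difference between the values of $\theta\up^{\fA_n}$ on the two classes is thus a non-zero multiple of
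\[ \prod_{i=1}^d\ \sum_{c\in\FF_p^\times}\Big(\frac cp\Big)\psi_i(c). \]
This is a product of quadratic Gauss sums, so it is non-zero, a contradiction.
\end{proof}

\subsection{The prime $2$}
Let $p=2$ and $Q_n=P_n\cap\fA_n$. By \eqref{eq:Z}, the linear characters of $P_{2^k}$ correspond to the sequences $(\eps_1,\dotsc,\eps_k)\in\{\pm1\}^k$. The cycle index of such a character is $f_k$, where
\begin{equation}\label{eq:fk}
f_0=x_0,\qquad f_j=\tfrac12\big(f_{j-1}^2+\eps_j\delta(f_{j-1})\big).
\end{equation}
We need a few coefficients. Part (ii) below is the case $p=2$ of \cite[Lemma 4.4]{GLL}.

\begin{lemma}\label{lem:coeff}
Let $k\ge1$ and $K=2^k$.
\begin{itemize}
\item[(i)] The only term of $f_k$ involving $x_k$ is $2^{-k}\eps_1\cdots\eps_kx_k$. In particular, $f_k$ is irreducible.
\item[(ii)] For $1\le l\le k$, the coefficient of $x_0^{K-2^l}x_l$ in $|P_K|f_k$ is $c_lK\eps_1\cdots\eps_l$, where $c_l=4^{-l}|P_{2^l}|$.
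\item[(iii)] For $k\ge2$, the coefficient of $x_0^{K-4}x_1^2$ in $|P_K|f_k$ is $\binom{K/2}2+\frac K2\eps_2$.
\item[(iv)] For $k\ge2$, the coefficient of $x_{k-1}^2$ in $f_k$ is
\[ 2^{1-2k}(1+2\eps_k+4\eps_k\eps_{k-1}+\cdots+2^{k-1}\eps_k\cdots\eps_2). \]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate from \eqref{eq:fk}. It gives (ii), since a $2^l$-cycle in $P_K$ lies in one of the $2^{k-l}$ natural copies of $P_{2^l}$. For (iii), the character takes the value $1$ on the $\binom{K/2}2$ products of two distinct transpositions of $P_K$. Each of the $K/4$ copies of $P_4$ contains two further double transpositions, on which the value is $\eps_2$, and there are no others. Finally, the coefficients $q_k$ in (iv) satisfy $q_1=\frac12$ and $q_k=\frac12(4^{1-k}+\eps_kq_{k-1})$.
\end{proof}

Below we repeatedly use that a sum $\sum_{j\in J}\pm2^j$, over a given finite non-empty set $J$ of integers, is non-zero and determines its signs.

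\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)]
For $n\le5$, any two non-trivial linear characters of $Q_n$ are $N_{\fA_n}(Q_n)$--conjugate, and their inductions do not contain the trivial character. So let $n\ge6$. Then $N_{\fA_n}(Q_n)=Q_n$ (see \cite{K}), and we must decide when induction is injective on $\Lin(Q_n)$. Every $2$-element of $\fA_n$ commutes with an odd permutation, so characters induced from $Q_n$ to $\fA_n$ are $\fS_n$-invariant. Hence two characters of $Q_n$ have equal inductions to $\fA_n$ if and only if they have the same cycle index.

Suppose that $n\in\{2^k,2^k+1\}$ with $k\ge3$. The irreducible character $\triv*\sgn$ of $P_n$ has degree $2$ and vanishes outside $Q_n$. Its restriction to $Q_n$ is therefore a sum of two distinct $P_n$-conjugate linear characters, and injectivity fails.

In all other cases $P_n$ has at least two non-trivial orbits. An irreducible character of degree $2$ then has a linear component on one of them, so it does not vanish on every transposition. Thus no such character is induced from $Q_n$, and every linear character of $Q_n$ extends to $P_n$.

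Let $\omega$ be the automorphism of $\Lambda$ which fixes $x_0$ and sends $x_i$ to $-x_i$ for $i\ge1$. Call $f$ \emph{even} or \emph{odd} if $\omega(f)=f$ or $\omega(f)=-f$, respectively. For $\phi\in\Lin(P_n)$ we have $Z(\phi\cdot\sgn)=\omega(Z(\phi))$ and $Z(\phi\down_{Q_n})=Z(\phi)+\omega(Z(\phi))$. So injectivity fails exactly when there are $\phi,\phi'\in\Lin(P_n)$ such that
\begin{equation}\label{eq:odd}
Z(\phi)-Z(\phi')\text{ is odd}\qquad\text{and}\qquad\phi'\notin\{\phi,\phi\cdot\sgn\}.
\end{equation}

Assume \eqref{eq:odd}. Let $K=2^k\ge4$ be the size of the largest orbit, and let $m=n-K$. Let $(\eps_j)$ and $(\eps'_j)$ be the signs of $\phi$ and $\phi'$ on this orbit, with polynomials $f_j$ and $f'_j$ as in \eqref{eq:fk}. Let the other non-trivial orbits have sizes $2^{k_i}$, and let $(\eps_{i,j})_j$ be the signs of $\phi$ on them. Write $Z(\phi)=f_kg$ and $Z(\phi')=f'_kg'$.

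Multiplying $\phi'$ by $\sgn$ if necessary, we may assume that $x_k$ has the same coefficient in $f_k$ and $f'_k$. The terms involving $x_k$ in \eqref{eq:odd} then show that $g-g'$ is even. So for $l\ge1$, the odd monomial $x_0^{m-2^l}x_l$ has the same coefficient in $|P_m|g$ and in $|P_m|g'$. By Lemma~\ref{lem:coeff}(ii), the first of these coefficients is
\[ c_l\sum_{i\,:\,k_i\ge l}2^{k_i}\eps_{i,1}\cdots\eps_{i,l}. \]
These numbers determine all the $\eps_{i,j}$. Hence $\phi$ and $\phi'$ agree on $P_m$, and $g=g'$. Thus $Dg$ is odd, where $D=f_k-f'_k$.

Let $l$ be minimal with $\eps_l\ne\eps'_l$. Then $f_l-f'_l=\pm\delta(f_{l-1})$. For $j>l$, the polynomial $f_j-f'_j$ differs from $\frac12(f_{j-1}-f'_{j-1})(f_{j-1}+f'_{j-1})$ only by terms not involving $x_0$. By induction, the leading coefficient of $Dg$ as a polynomial in $x_0$ is a non-zero scalar multiple of $\delta(f_{l-1})$. This coefficient must be odd, and it contains the monomial $x_1^{2^{l-1}}$. So $l=1$.

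Put $t=\sum_i2^{k_i-1}\eps_{i,1}\ne0$. The even monomial $x_0^{n-4}x_1^2$ does not occur in $Dg$, so Lemma~\ref{lem:coeff}(ii) and (iii) give
\[ K\eps_1t+\tfrac K2(\eps_2-\eps'_2)=0. \]
Hence $\eps_2\ne\eps'_2$ and $t=\pm1$. In particular some $k_i$ equals $1$, and $g$ has a factor $q=x_0^2\pm x_1$. The irreducible polynomial $\omega(q)$ divides $\omega(Dg)=-Dg$. It does not divide $g$, since by Lemma~\ref{lem:coeff}(i) the only irreducible factor of $g$ of degree $2$ is $q$. So $\omega(q)$ divides $D$, and $D$ vanishes when $x_0=x_1=0$. If $k\ge3$, it follows that $x_{k-1}^2$ has the same coefficient in $f_k$ and $f'_k$. Lemma~\ref{lem:coeff}(iv) then gives $\eps_2=\eps'_2$, a contradiction. Therefore $k=2$ and $n\in\{6,7\}$.

Conversely, let $n\in\{6,7\}$. Let $\phi$ and $\phi'$ have signs $(1,1)$ and $(-1,-1)$ on $P_4$, and let both be non-trivial on the orbit of size $2$. Then
\[ Z(\phi)-Z(\phi')=\tfrac14\,x_0^{n-6}\,x_1(x_0^2+x_1)(x_0^2-x_1), \]
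so \eqref{eq:odd} holds.
\end{proof}

\end{document}
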